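\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathcal K}
\renewcommand{\L}{\mathcal L}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ul}[1]{\underline{#1}{}}
\newcommand{\Rar}{\Rightarrow}
\newcommand{\conc}{\mathbin{{}^\frown}}
\newcommand{\brar}{\mathrel{\ooalign{$\to$\cr\hidewidth$\shortmid$\hidewidth\cr}}}
\newcommand{\Aug}{\mathsf{AugVirtDblCat}}
\newcommand{\Virt}{\mathsf{VirtDblCat}}
\newcommand{\Augu}{\Aug_{\mathrm u}}
\newcommand{\Virtu}{\Virt_{\mathrm u}}

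\title{Unital virtual double categories and their augmentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Koudenburg's theorem that augmented virtual double
categories with all horizontal units and virtual double categories with all
horizontal units form strictly $2$-equivalent $2$-categories. In the augmented
setting a horizontal unit is a horizontal morphism isomorphic to an empty path.
Cancelling this isomorphism shows that normal functors and their transformations
extend uniquely to cells with empty target. The inverse $2$-functor therefore has
to be constructed on objects only, and the rest of the equivalence follows from
uniqueness. The proof uses nothing beyond the definitions.
\end{abstract}

\section*{Introduction}

A cell in a virtual double category \cite{Burroni71,CS10} goes from a path $\ul J$
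of horizontal morphisms to a single horizontal morphism, as on the left below.
Koudenburg's augmented virtual double categories \cite{Kou20} have, besides these
`unary' cells, `nullary' cells as on the right, whose target is an empty path.
\[
\begin{tikzcd}
A \ar[r,"\ul J","\shortmid" marking] \ar[d,"f"'] \ar[dr,phantom,"\Downarrow"]
  & B \ar[d,"g"] \\
C \ar[r,"K"',"\shortmid" marking] & D
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}[column sep=small]
A \ar[rr,"\ul J","\shortmid" marking] \ar[dr,"f"']
  & {} \ar[d,phantom,"\Downarrow" pos=0.35] & B \ar[dl,"g"] \\
& C &
\end{tikzcd}
\]
Discarding the nullary cells gives a $2$-functor $U$. Theorem~10.1 of \cite{Kou20},
which is Theorem~\ref{main} below, says that $U$ becomes a strict $2$-equivalence
once all horizontal units are required to exist.

The only proof that we know of is the original one, of which an earlier form
appears in Section~3 of \cite{Kou15}. It builds every part of the equivalence by
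hand. An inverse $N$ is defined on objects, then on functors $F$, using comparison
cells $FI_A \Rar I_{FA}$ between chosen units, and then on transformations; lastly
an isomorphism $\tau\colon \id \cong N\circ U$ is written down. One has to check
that the images under $N$ are functors and transformations, that $N$ is
$2$-functorial, and that the components of $\tau$ are functors, invertible and
$2$-natural. The facts about units that enter are drawn from the theory of
companions and (co)cartesian cells (Lemmas~4.15, 5.4, 5.9 and~7.6 and
Corollary~5.5 of \cite{Kou20}).

We replace this list of checks by one property of $U$: it is an isomorphism on
hom-categories. The cell $\eta_C$ that defines a horizontal unit is invertible in
the augmented setting, and so is its image under a normal functor $F$. Hence the
only possible value of $F$ on a nullary cell $\phi$ with target $C$ is
\[
  (F\eta_C)^{-1}\circ F(\eta_C\circ\phi).
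\]
One calculation shows that this formula preserves composition, and a second that
transformations remain natural. Neither involves $N$, comparison cells or a
distinction between shapes of cells. The theory of companions is not needed either.

Two ingredients are due to Koudenburg: the definition of $N$ on objects
(Example~1.7 of \cite{Kou20}) and the invertibility of $\eta_C$ (the unit
identities of Lemma~5.9 there). We prove what we need about both, including the
axioms for $N$ on objects, whose verification is omitted in \cite{Kou20}.
Invertible cells between paths of length at most one are also used by Kawase
\cite{Kawase25}. The last step of our proof is the usual argument that a fully
faithful, essentially surjective enriched functor is an equivalence; see
Section~1.11 of \cite{Kelly82}.

\subsection*{Outline}
Section~\ref{definitions} recalls the definitions. Section~\ref{units} contains two
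lemmas on horizontal units. These are used in Section~\ref{extension} to show that
$U$ is an isomorphism on hom-categories. In Section~\ref{equivalence} we show that
$U$ is surjective on objects and deduce the theorem.

\section{Virtual and augmented virtual double categories}\label{definitions}

Here we fix notation for the notions that occur in the theorem. They are those of
Definitions~1.2, 3.1, 3.2 and~4.1 and Examples~1.4 and~1.7 of \cite{Kou20}.

Both kinds of structure have a category of objects and \emph{vertical morphisms}, a
directed graph of \emph{horizontal morphisms} on the same objects, and \emph{cells}.
The empty horizontal path at $A$ is written $(A)$ and concatenation is written
$\conc$. The letters $P$ and $Q$ always denote horizontal paths of length at most
one. A cell $\phi\colon\ul J\Rar P$ has a path $\ul J\colon A\brar B$ as its
\emph{source}, a path $P\colon C\brar D$ as its \emph{target}, and vertical
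morphisms $A\to C$ and $B\to D$ as its left and right \emph{sides}. It is
\emph{unary} or \emph{nullary} according as $P$ has length $1$ or $0$, and
\emph{horizontal} if its sides are identities.

In a \emph{path of cells} $\ul\phi=(\phi_1,\dotsc,\phi_n)=(\phi_i)_i$ the right side
of each cell is the left side of the next. Its source and target are obtained by
concatenation. If its target is the source of $\psi$ then a \emph{composite}
$\psi\circ\ul\phi$ is to have the source of $\ul\phi$, the target of $\psi$, and as
sides the composites of the sides of $\psi$ with the outer sides of $\ul\phi$.

\begin{definition}
An \emph{augmented virtual double category} has composites $\psi\circ\ul\phi$ for
all such $\psi$ and $\ul\phi$ with $n\geq1$, a horizontal cell $\id_J\colon J\Rar J$
for each horizontal morphism $J$, and a cell $\id_f\colon(A)\Rar(C)$ with both sides
$f$ for each $f\colon A\to C$. We put $\id_{(A)}\coloneqq\id_{\id_A}$. The following
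equations are required whenever both of their members are defined.
\begin{gather}
\chi\circ(\psi_i\circ\ul\phi_i)_i
  =\bigl(\chi\circ(\psi_i)_i\bigr)\circ(\ul\phi_1\conc\dotsb\conc\ul\phi_n)
  \tag{A1}\label{A1}\\
\id_P\circ\phi=\phi,\qquad \phi\circ(\id_{J_i})_i=\phi,\qquad
  \phi\circ\id_{(A)}=\phi \tag{A2}\label{A2}\\
\id_h\circ\id_f=\id_{h\circ f} \tag{A3}\label{A3}\\
\psi\circ(\phi_1,\dotsc,\phi_i,\id_f,\phi_{i+1},\dotsc,\phi_n)
  =\psi\circ(\phi_1,\dotsc,\phi_n)\qquad(0\leq i\leq n) \tag{A4}\label{A4}
\end{gather}

A \emph{virtual double category} has unary cells only, so there are no cells
$\id_f$. Instead $f\colon A\to C$ counts as an empty path of cells from $(A)$ to
$(C)$, and composites $\psi\circ f$ are given too. Its axioms are \eqref{A1}, with
empty paths allowed, and \eqref{A2}, with $\id_A$ in place of $\id_{(A)}$. For $n=0$
the former reads $\chi\circ(h\circ f)=(\chi\circ h)\circ f$.
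\end{definition}

\begin{definition}
For either kind of structure a \emph{functor} maps objects, morphisms and cells so
as to preserve boundaries, composites and identities strictly. A
\emph{transformation} $\xi\colon F\Rar G$ consists of vertical morphisms
$\xi_A\colon FA\to GA$, natural in $A$, and cells $\xi_J\colon FJ\Rar GJ$ with sides
$\xi_A$ and $\xi_B$, for $J\colon A\brar B$. It has to be \emph{natural at} every
cell $\phi\colon\ul J\Rar P$, that is
\[
  G\phi\circ\xi_{\ul J}=\xi_P\circ F\phi.
\]
Here $\xi_{(J_1,\dotsc,J_n)}\coloneqq(\xi_{J_i})_i$, while $\xi_{(A)}$ means
$\id_{\xi_A}$ in the augmented case and $\xi_A$ otherwise. The resulting
$2$-categories are denoted $\Aug$ and $\Virt$.
\end{definition}

The unary cells of an augmented virtual double category $\K$ form a virtual double
category $U(\K)$, with $\psi\circ f\coloneqq\psi\circ\id_f$; axioms \eqref{A3} and
\eqref{A4} extend \eqref{A1} to empty paths. Restricting functors and
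transformations gives the strict $2$-functor $U\colon\Aug\to\Virt$.

\begin{definition}\label{unit definition}
A horizontal cell $\varepsilon\colon I\Rar(A)$ in an augmented virtual double
category is \emph{cartesian} if $\varepsilon\circ-$ is a bijection from cells with
target $I$ to cells with target $(A)$.

A horizontal cell $\eta\colon(A)\Rar I$ in a virtual double category is
\emph{cocartesian} if, for all paths $\ul J$ ending at $A$ and $\ul H$ starting at
$A$, the assignment $-\circ(\id,\dotsc,\id,\eta,\id,\dotsc,\id)$ is a bijection from
cells with source $\ul J\conc I\conc\ul H$ to cells with source $\ul J\conc\ul H$.

In each case the morphism $I\colon A\brar A$ is called a \emph{horizontal unit} of
$A$, and the structure is called \emph{unital} if every object has one. We write
$\Augu$ for the full sub-$2$-category of $\Aug$ on the unital objects. We write
$\Virtu$ for the $2$-category of unital virtual double categories, \emph{normal}
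functors (those preserving the cocartesian cells above) and all transformations
between them.
\end{definition}

\section{Horizontal units}\label{units}

The following notation lets us treat unary and nullary cells at the same time.

\begin{notation}
In every unital virtual double category we choose cocartesian cells
$\eta_A\colon(A)\Rar I_A$. Define $\eta_P\colon P\Rar\hat P$ to be $\eta_A$ if
$P=(A)$ and $\id_K$ if $P=(K)$. Thus $\hat P$ is always a single horizontal morphism.
\end{notation}

\begin{lemma}\label{factorisation}
In a unital virtual double category any cell with source $P_1\conc\dotsb\conc P_n$,
where $n\geq1$, equals $\theta\circ(\eta_{P_i})_i$ for a unique cell $\theta$ with
source $(\hat P_1,\dotsc,\hat P_n)$.
\end{lemma}
\begin{proof}
By \eqref{A1} and \eqref{A2} the assignment $-\circ(\eta_{P_i})_i$ is a composite of
bijections as in Definition~\ref{unit definition}, one for each empty $P_i$.
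\end{proof}

In an augmented virtual double category the horizontal cells $P\Rar Q$ form a
category, whose isomorphisms we call \emph{invertible}. Notice that $P$ and $Q$ may
have different lengths. Invertible cells $\alpha$ are preserved by functors and can
be cancelled: $\alpha\circ\phi=\alpha\circ\psi$ implies $\phi=\psi$.

\begin{lemma}\label{invertible}
Let $\K$ be a unital augmented virtual double category. Then $U(\K)$ is unital, and
a horizontal cell $(A)\Rar I$ is cocartesian in $U(\K)$ if and only if it is
invertible in $\K$.
\end{lemma}
\begin{proof}
An invertible cell $\eta\colon(A)\Rar I$ is cocartesian because, by \eqref{A1},
\eqref{A2} and \eqref{A4}, the assignment $-\circ(\id,\dotsc,\eta,\dotsc,\id)$ has
$-\circ(\id,\dotsc,\eta^{-1},\dotsc,\id)$ as its inverse.

Every object $A$ admits such an $\eta$. Indeed, take a cartesian cell
$\varepsilon\colon I\Rar(A)$ and let $\eta$ solve $\varepsilon\circ\eta=\id_{(A)}$.
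Then $\varepsilon\circ(\eta\circ\varepsilon)=\varepsilon\circ\id_I$, whence
$\eta\circ\varepsilon=\id_I$.

Finally, if $\eta'\colon(A)\Rar I'$ is cocartesian too then $\eta'=\alpha\circ\eta$
and $\eta=\beta\circ\eta'$ for horizontal cells $\alpha$ and $\beta$. These are
mutually inverse by uniqueness of factorisations, so $\eta'$ is invertible.
\end{proof}

Since functors preserve invertible cells, it follows that $U$ restricts to a strict
$2$-functor $U\colon\Augu\to\Virtu$.

\section{Extension of functors and transformations}\label{extension}

We come to the main step, which concerns arbitrary unital augmented virtual double
categories $\K$ and $\L$.

\begin{proposition}\label{local isomorphism}
The functor $U\colon\Augu(\K,\L)\to\Virtu(U\K,U\L)$ is an isomorphism of categories.
\end{proposition}
\begin{proof}
Let $F\colon U\K\to U\L$ be normal. By Lemma~\ref{invertible} every $F\eta_P$ is
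invertible in $\L$. For any cell $\phi\colon\ul J\Rar P$ of $\K$ the composite
$\eta_P\circ\phi$ is unary, so there is exactly one cell
$\tilde F\phi\colon F\ul J\Rar FP$ with
\begin{equation}\label{formula}
  F\eta_P\circ\tilde F\phi=F(\eta_P\circ\phi).
\end{equation}
Its sides are the $F$-images of those of $\phi$. Any functor $\K\to\L$ extending $F$
satisfies \eqref{formula}, so $\tilde F$ is the only candidate.

For unary $\phi$ equation \eqref{formula} says $\tilde F\phi=F\phi$. For
$f\colon A\to C$ we have $F(\eta_C\circ f)=F\eta_C\circ Ff$, so that
$\tilde F\id_f=\id_{Ff}$. Next consider a composite $\psi\circ(\phi_i)_i$, where
$\psi$ has target $Q$ and $\phi_i$ has target $P_i$. Use Lemma~\ref{factorisation}
to write $\eta_Q\circ\psi=\theta\circ(\eta_{P_i})_i$. Then
\begin{align*}
F\eta_Q\circ\tilde F\bigl(\psi\circ(\phi_i)_i\bigr)
  &=F\bigl(\theta\circ(\eta_{P_i}\circ\phi_i)_i\bigr)
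   =F\theta\circ(F\eta_{P_i}\circ\tilde F\phi_i)_i\\
  &=F\bigl(\theta\circ(\eta_{P_i})_i\bigr)\circ(\tilde F\phi_i)_i
   =F\eta_Q\circ\tilde F\psi\circ(\tilde F\phi_i)_i,
\end{align*}
by \eqref{formula}, \eqref{A1} and the fact that $F$ preserves composites of unary
cells. Cancelling $F\eta_Q$ shows that $\tilde F$ is a functor. So $U$ is bijective
on functors.

Now let $F,G\colon\K\to\L$ be functors. Transformations $F\Rar G$ and $UF\Rar UG$
consist of the same data, so it remains to show that any $\xi\colon UF\Rar UG$ is
natural at every cell $\phi\colon\ul J\Rar P$ of $\K$. Naturality at the unary cells
$\eta_P\circ\phi$ and $\eta_P$ gives
\[
  G\eta_P\circ G\phi\circ\xi_{\ul J}
  =\xi_{\hat P}\circ F\eta_P\circ F\phi
  =G\eta_P\circ\xi_P\circ F\phi,
\]
and we cancel $G\eta_P$.
\end{proof}

\section{The equivalence}\label{equivalence}

Let $\X$ be a unital virtual double category. We recall the construction of $N(\X)$
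from Example~1.7 of \cite{Kou20}. Its objects and morphisms are those of $\X$. A
cell $\ul J\Rar P$ of $N(\X)$ is a cell $\ul J\Rar\hat P$ of $\X$ with the same
sides. Thus the unary cells are the cells of $\X$, and the nullary ones are separate
copies of the cells into chosen units. For a path $\ul\phi$ of cells in $N(\X)$,
with targets $P_1,\dotsc,P_n$, put $\eta_{\ul\phi}\coloneqq(\eta_{P_i})_i$.
Composition in $N(\X)$, which we write as $\bullet$, is defined by
\begin{equation}\label{rule}
  (\theta\circ\eta_{\ul\phi})\bullet\ul\phi\coloneqq\theta\circ\ul\phi,
\end{equation}
where $\circ$ is composition in $\X$. This makes sense by Lemma~\ref{factorisation}.
The identity cells are the $\id_J$ of $\X$ and $\id_f\coloneqq\eta_C\circ f$ for
$f\colon A\to C$. In particular the identity cell of any $P$ in $N(\X)$ is given by
$\eta_P$.

\begin{proposition}\label{surjective}
$N(\X)$ is a unital augmented virtual double category and $UN(\X)=\X$.
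\end{proposition}
\begin{proof}
The two members of each axiom have the same boundary, so we may compare them as
cells of $\X$.

\eqref{A1}. Write $\chi=\theta\circ\eta_{\ul\psi}$ and
$\psi_i=\theta_i\circ\eta_{\ul\phi_i}$, and put
$\ul\phi\coloneqq\ul\phi_1\conc\dotsb\conc\ul\phi_n$. Then
$\chi\bullet\ul\psi=\theta\circ(\theta_i\circ\eta_{\ul\phi_i})_i
=(\theta\circ(\theta_i)_i)\circ\eta_{\ul\phi}$. As $\psi_i\bullet\ul\phi_i$ has the
same target as $\psi_i$, rule \eqref{rule} gives
\[
  (\chi\bullet\ul\psi)\bullet\ul\phi
  =\bigl(\theta\circ(\theta_i)_i\bigr)\circ\ul\phi
  =\theta\circ(\theta_i\circ\ul\phi_i)_i
  =\chi\bullet(\psi_i\bullet\ul\phi_i)_i.
\]

\eqref{A2}. The first equation is \eqref{rule} for $\theta=\id_{\hat P}$. The other
two are \eqref{rule} for a path $\ul\phi$ of identity cells $\id_{P_i}$, since then
$\ul\phi=\eta_{\ul\phi}$ in $\X$.

\eqref{A3}. For any cell $\psi=\theta\circ\eta_C$ with source $(C)$ we have
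\begin{equation}\label{whisker}
  \psi\bullet\id_f=\theta\circ(\eta_C\circ f)=\psi\circ f.
\end{equation}
For $h\colon C\to E$ this gives
$\id_h\bullet\id_f=(\eta_E\circ h)\circ f=\id_{h\circ f}$.

\eqref{A4}. Let $\ul\phi'$ be $\ul\phi$ with $\id_f=\eta_C\circ f$ inserted. Write
$\psi=\theta'\circ\eta_{\ul\phi'}$ and put
$\theta\coloneqq\theta'\circ(\id,\dotsc,\eta_C,\dotsc,\id)$, with $\eta_C$ at the
place of insertion. Axioms \eqref{A1} and \eqref{A2} of $\X$, with the empty path
$\id_C$, respectively $f$, above $\eta_C$, give $\theta\circ\eta_{\ul\phi}=\psi$ and
$\theta\circ\ul\phi=\theta'\circ\ul\phi'$. Hence
$\psi\bullet\ul\phi=\psi\bullet\ul\phi'$.

If all cells of $\ul\phi$ are unary then \eqref{rule} reads
$\theta\bullet\ul\phi=\theta\circ\ul\phi$. Together with \eqref{whisker} this shows
that $UN(\X)=\X$. Lastly let $\varepsilon_A\colon I_A\Rar(A)$ be the nullary copy of
$\id_{I_A}$. Then $\varepsilon_A\bullet-$ sends each cell with target $I_A$ to its
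nullary copy, so $\varepsilon_A$ is cartesian.
\end{proof}

\begin{theorem}[Koudenburg]\label{main}
The strict $2$-functor $U\colon\Augu\to\Virtu$ is part of a strict $2$-equivalence.
In detail, $\X\mapsto N(\X)$ extends to a strict $2$-functor $N$ with
$U\circ N=\id$, and there is an invertible $2$-natural transformation
$\tau\colon\id\Rar N\circ U$.
\end{theorem}
\begin{proof}
By Propositions~\ref{local isomorphism} and~\ref{surjective}, $U$ maps
$\Augu(N\X,N\Y)$ isomorphically onto $\Virtu(\X,\Y)$. Let $N$ act on hom-categories
by the inverse. Likewise let $\tau_\K\colon\K\to NU\K$ and
$\sigma_\K\colon NU\K\to\K$ be the unique functors that $U$ maps to $\id_{U\K}$. We
need that $N$ preserves composites and identities, that $\sigma_\K$ is inverse to
$\tau_\K$, and that
\[
  \tau_\L\circ F=NUF\circ\tau_\K\qquad\text{and}\qquad
  \tau_\L\circ\xi=NU\xi\circ\tau_\K
\]
for all functors $F,G\colon\K\to\L$ and transformations $\xi\colon F\Rar G$. Each of
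these equations becomes trivial after applying $U$, and therefore holds by
Proposition~\ref{local isomorphism}.
\end{proof}

\begin{remark}
This is the same equivalence as that of \cite{Kou20}. The functors $NF$ and
$\tau_\K$ defined there act on unary cells as $F$ and as the identity respectively,
and by Proposition~\ref{local isomorphism} this determines them.
\end{remark}

\end{document}
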